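\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=6ex}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{SS}}
\newcommand{\Sc}{\mathcal{SC}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclarePairedDelimiter\nrm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The perturbation classes problem for Orlicz sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

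\begin{abstract}
We construct a reflexive Orlicz sequence space and an operator on it that is not strictly singular, although its sum with every upper semi-Fredholm operator is upper semi-Fredholm.
The perturbation classes problem, whose previous counterexamples rest on hereditarily indecomposable spaces, thus has a negative answer even for spaces with a symmetric basis and for subspaces of $L^s$, $1\le s<2$.
This settles questions of Gonz\'alez and Salas-Brown concerning spaces isomorphic to their squares and concerning $\Phi$-singular and $\Phi$-cosingular operators.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Semi-Fredholm operators}

Much of Fredholm theory deals with the question of what can be added to an operator without destroying its solvability properties.

Let $X$ and $Y$ be real or complex Banach spaces, and let $\LL(X,Y)$ be the space of bounded linear operators between them.
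An operator $T\in\LL(X,Y)$ is \emph{upper semi-Fredholm}, written $T\in\Phi_+(X,Y)$, if its range is closed and its kernel has finite dimension.
Equivalently, $T$ is bounded below on some closed subspace of finite codimension.
It is \emph{lower semi-Fredholm}, written $T\in\Phi_-(X,Y)$, if its range has finite codimension.
Provided that the set $\Phi_\pm(X,Y)$ is nonempty, its \emph{perturbation class} is defined by
\begin{equation*}
  P\Phi_\pm(X,Y)=\{K\in\LL(X,Y): T+K\in\Phi_\pm(X,Y)\text{ for every }T\in\Phi_\pm(X,Y)\}.
\end{equation*}
This proviso is understood whenever a perturbation class is mentioned. If $X=Y$, we write the space only once.

Two classical conditions guarantee membership in these classes.
An operator $K$ is \emph{strictly singular}, written $K\in\Ss(X,Y)$, if it is not bounded below on any infinite-dimensional subspace.
It is \emph{strictly cosingular}, written $K\in\Sc(X,Y)$, if its composition with the quotient map onto an infinite-dimensional quotient of $Y$ is never surjective.
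By theorems of \citet{Kat:58} and \citet{Vla:67}, respectively,
\begin{equation}\label{E:inclusions}
  \Ss(X,Y)\subseteq P\Phi_+(X,Y)
  \quad\text{and}\quad
  \Sc(X,Y)\subseteq P\Phi_-(X,Y).
\end{equation}

\subsection{The perturbation classes problem}

The \emph{perturbation classes problem} asks whether the inclusions in~\eqref{E:inclusions} are equalities.
It goes back to \citet{GMF:60}, and it is also recorded by \citet[26.6.12]{Pie:80}.

The answer is positive in many familiar situations.
For $\Phi_+$, this is so when $X=Y=L^s(\mu)$, by a result of \citet{Wei:77}, and when $X$ is separable and $Y$ contains a complemented copy of $C[0,1]$, see~\cite{AGM:03}.
It is also so when $X$ is \emph{subprojective}, that is, when each of its closed infinite-dimensional subspaces contains an infinite-dimensional subspace complemented in $X$.
This was proved by \citet{GPS:20}, who extended earlier results from~\cite{LS:71,GMS:11}.
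Further positive results for Lebesgue spaces and Banach lattices are contained in~\cite{GS:10,GPS:14}.

In general, the answer is negative. The first counterexample was found by \citet{Gon:03}, and others were given by \citet{GGM:12}.
All of them depend on hereditarily indecomposable spaces in the sense of \citet{GM:93}, and therefore on spaces that carry very few operators.
They do not tell us whether the equalities can fail for a space with even a modest amount of symmetry.

A related issue is whether strict singularity can be recovered from a more robust form of perturbation.
Building on work of \citet{Fri:02}, \citet{AGM:12} call $K\in\LL(X,Y)$ \emph{$\Phi$-singular} if, for $S\in\LL(X,Y)$, the operator $x\mapsto(Sx,Kx)$ is upper semi-Fredholm only when $S$ is.
Dually, $K$ is \emph{$\Phi$-cosingular} if $(x_1,x_2)\mapsto Sx_1+Kx_2$ is lower semi-Fredholm only when $S$ is.
These two classes lie between the two sides of the respective inclusions in~\eqref{E:inclusions}.

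\citet[Questions~2, 3, 5 and~6]{GS:23} posed the following problems.
\begin{enumerate}[label={\rm(Q\arabic*)},leftmargin=8ex]
\item\label{Q:square+} Does $P\Phi_+(X,Y)=\Ss(X,Y)$ hold whenever $Y$ is isomorphic to $Y\times Y$?
\item\label{Q:square-} Does $P\Phi_-(X,Y)=\Sc(X,Y)$ hold whenever $X$ is isomorphic to $X\times X$?
\item\label{Q:sing} If $\Phi_+(X,Y)\ne\emptyset$, is every $\Phi$-singular operator from $X$ to $Y$ strictly singular?
\item\label{Q:cosing} If $\Phi_-(X,Y)\ne\emptyset$, is every $\Phi$-cosingular operator from $X$ to $Y$ strictly cosingular?
\end{enumerate}

\subsection{Orlicz sequence spaces}

Our examples are Orlicz sequence spaces $\ell_M$, which are obtained from $\ell_s$ by replacing the power $u^s$ with a more general function $M$.
A reflexive space of this kind has a symmetric basis, so it is isomorphic to its square and has a rich supply of projections.
Unlike $\ell_s$, however, it need not be subprojective.

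The structure of these spaces was described by Lindenstrauss and Tzafriri, see~\cite{LT:71} and~\cite[Chapter~4]{LT:77}.
We use three ideas from their work.
The first is that a sequence of disjointly supported vectors is governed by a measure on the compact set generated by the normalized dilations of $M$.
Such measures also appear in the description of strictly singular inclusions between Orlicz sequence spaces due to \citet{Kal:77}.
The second is the construction of an Orlicz function by pasting together long pieces of other functions.
The third is the way of producing a copy of $\ell_r$ from vectors spread over many scales.

\subsection{Overview of the main results}

Section~\ref{S:profiles} applies to every reflexive Orlicz sequence space.
We associate a measure, called a profile, with a weakly null sequence.
Theorem~\ref{T:transport} is \textbf{a general estimate of how a bounded operator can change a profile}.

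In Section~\ref{S:function}, we build a particular function $M$ from a single function $H$ and from a family of functions $G_t$ indexed by the Cantor set.
The functions $G_t$ have peaks, which distinguish any clopen set of indices from its complement.
As a result, \textbf{no operator can move a profile from one clopen set of indices to its complement}, see Theorem~\ref{T:invariance}.
They also have dips, at which the functions with indices in a small set fall far below $H$.
The dips are rare enough to be invisible after averaging over all indices.

Section~\ref{S:perturbation} contains the main result, Theorem~\ref{T:main}.
It states that the operator $K$ given by this averaging is \textbf{a perturbation of upper semi-Fredholm operators on $\ell_M$ that is not strictly singular}.
Roughly, if $T+K$ almost annihilates a sequence, then the peaks and the dips together force both $T+K$ and $K$ to be small on a part of that sequence. This is impossible when $T$ is upper semi-Fredholm.
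In Corollary~\ref{C:questions}, we deduce that \textbf{all the questions \ref{Q:square+}--\ref{Q:cosing} have negative answers}.
Finally, Corollary~\ref{C:Lebesgue} shows that \textbf{the equality $P\Phi_+(Y)=\Ss(Y)$ holds for all closed subspaces $Y$ of $L^s(0,1)$, $1\le s<\infty$, if and only if $s\ge2$}.

\section{Profiles of weakly null sequences in an Orlicz space}\label{S:profiles}

The purpose of this section is to obtain information about an arbitrary operator on an Orlicz sequence space. We first fix the notation.

Let $1<p<q<\infty$. We denote by $\OO(p,q)$ the set of functions $N\colon[0,\infty)\to[0,\infty)$ such that $N(0)=0$, $N(1)=1$, $N(u)/u^p$ is nondecreasing on $(0,\infty)$, and $N(u)/u^q$ is nonincreasing there. Every such function satisfies
\begin{equation}\label{E:dilation}
  \min\{s^p,s^q\}N(u)\le N(su)\le\max\{s^p,s^q\}N(u)
  \quad\text{for $s,u\ge0$.}
\end{equation}
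In particular, it is continuous and increasing. On $[0,1]$, it is $q$-Lipschitz and $N(u)\le u$.

Fix $M\in\OO(p,q)$. The \emph{Orlicz sequence space} $X=\ell_M$ consists of the scalar sequences $x$ for which
\begin{equation*}
  \varrho(x)=\sum_{j=1}^\infty M(|x(j)|)<\infty.
\end{equation*}
It is convenient not to require $M$ to be convex. Nothing is lost, since $\widetilde M(u)=q\int_0^uM(s)s^{-1}\dd s$ is convex and $M\le\widetilde M\le\frac qpM$. We endow $X$ with the Luxemburg norm generated by $\widetilde M$, and we denote its closed unit ball by $B_X$. It follows from~\eqref{E:dilation} that
\begin{equation}\label{E:modular-norm}
  \tfrac pq\min\{\nrm x^p,\nrm x^q\}\le\varrho(x)\le\max\{\nrm x^p,\nrm x^q\}
  \quad\text{for $x\in X$,}
\end{equation}
and that
\begin{equation}\label{E:modular-sum}
  \varrho(x+y)\le(1+\varepsilon)^q\varrho(x)+(1+1/\varepsilon)^q\varrho(y)
  \quad\text{for $x,y\in X$ and $\varepsilon>0$.}
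\end{equation}
Hence $\varrho$ is uniformly continuous on bounded sets.
The space $X$ is reflexive, and the unit vectors form its symmetric basis, see~\cite[Sections~4.a and~4.b]{LT:77}.
Thus a sequence in $X$ is weakly null if and only if it is bounded and tends to zero in each coordinate.

For $N\in\OO(p,q)$ and $s>0$, we define the \emph{normalized dilation} $N^{[s]}\in C[0,1]$ by
\begin{equation*}
  N^{[s]}(u)=\frac{N(su)}{N(s)}\quad\text{for $u\in[0,1]$.}
\end{equation*}
Let $\Omega$ be the closure of $\{M^{[s]}:s>0\}$ in $C[0,1]$. It is compact by the Arzel\`a--Ascoli theorem. To each $x\in X$ we assign the finite measure
\begin{equation*}
  \mu_x=\sum_{j:\,x(j)\ne0}M(|x(j)|)\,\delta_{M^{[|x(j)|]}}
\end{equation*}
on $\Omega$, where $\delta$ stands for the Dirac measure. Note that
\begin{equation}\label{E:representation}
  \int_\Omega N(u)\dd\mu_x(N)=\varrho(ux)\quad\text{for $u\in[0,1]$,}
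\end{equation}
and that $\mu_{x+y}=\mu_x+\mu_y$ if $x$ and $y$ have disjoint supports.

\begin{definition}
A sequence $\{x_m\}\subseteq X$ has the \emph{profile} $\mu$ if it is weakly null and $\mu_{x_m}\to\mu$ in the weak$^*$ topology of $C(\Omega)^*$.
\end{definition}

Every weakly null sequence has a subsequence with a profile. If $\{x_m\}$ has the profile $\mu$, then $\varrho(x_m)\to\mu(\Omega)$ by~\eqref{E:representation}. Our first observation is that a decomposition of a profile can be realized by a decomposition of the sequence.

\begin{lemma}\label{L:splitting}
Let $\{x_m\}\subseteq B_X$ have the profile $\mu$, and let $B\subseteq\Omega$ be a Borel set. After passing to a subsequence, we can write $x_m=y_m+z_m$, where $\{y_m\}$ and $\{z_m\}$ are sequences in $B_X$ with the profiles $\mu|_B$ and $\mu|_{\Omega\setminus B}$, respectively.
\end{lemma}

\begin{proof}
For each $i\in\N$, there is a Borel set $B_i$ such that $\mu(\partial B_i)=0$ and $\mu(B\mathbin{\triangle}B_i)<1/i$. Indeed, one can take a suitable metric neighbourhood of a large compact subset of $B$.
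For fixed $i$, we have $\mu_{x_m}|_{B_i}\to\mu|_{B_i}$ weak$^*$.
The weak$^*$ topology is metrizable on bounded sets, and so there are $m_1<m_2<\cdots$ such that $\mu_{x_{m_i}}|_{B_i}\to\mu|_B$.
Let $y_i$ be the restriction of $x_{m_i}$ to those $j$ in its support for which $M^{[|x_{m_i}(j)|]}\in B_i$, and set $z_i=x_{m_i}-y_i$.
Both sequences lie in $B_X$ and tend to zero in each coordinate. Moreover, $\mu_{y_i}=\mu_{x_{m_i}}|_{B_i}$ and $\mu_{z_i}=\mu_{x_{m_i}}-\mu_{y_i}$.
\end{proof}

A bounded operator need not satisfy an inequality of the form $\varrho(Tx)\le C\varrho(x)$. Such an inequality does hold asymptotically, because we can add up many almost disjoint terms of a sequence.

\begin{lemma}\label{L:modular}
For every $T\in\LL(X)$, there is a constant $C$ such that
\begin{equation}\label{E:upper}
  \limsup_{m\to\infty}\varrho(Tx_m)\le C\limsup_{m\to\infty}\varrho(x_m)
\end{equation}
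for every weakly null sequence $\{x_m\}\subseteq B_X$. If $T\in\Phi_+(X)$, then $C$ can be chosen so that all such sequences also satisfy
\begin{equation}\label{E:lower}
  \limsup_{m\to\infty}\varrho(x_m)\le C\limsup_{m\to\infty}\varrho(Tx_m).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider sequences for which $\varrho(x_m)\to\alpha\in[0,1]$ and $\varrho(Tx_m)\to\alpha'$.
If $\alpha=0$, then $\alpha'=0$ by~\eqref{E:modular-norm}. Assume that $\alpha>0$, and choose $k\in\N$ such that $1\le k\alpha\le2$.

Both $\{x_m\}$ and $\{Tx_m\}$ are weakly null. By the gliding hump argument, we may assume that each of them differs from a sequence of disjointly supported vectors by a sequence tending to zero in norm. Set
\begin{equation*}
  z_m=x_{km+1}+\dots+x_{km+k}.
\end{equation*}
Since $\varrho$ is additive on disjointly supported vectors and uniformly continuous on bounded sets, we have $\varrho(z_m)\to k\alpha$ and $\varrho(Tz_m)\to k\alpha'$.
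By~\eqref{E:modular-norm}, $1/2\le\nrm{z_m}\le3q/p$ for all large $m$.
Hence $k\alpha'\le C_1$, where $C_1$ depends only on $p$, $q$ and $\nrm T$. It follows that $\alpha'\le C_1\alpha$, which is~\eqref{E:upper}.

If $T\in\Phi_+(X)$, then there is $c>0$ such that $\nrm{Tz}\ge c\nrm z$ on a closed subspace of finite codimension. The distance of $z_m$ from this subspace tends to zero, because $\{z_m\}$ is weakly null. Thus $\liminf_m\nrm{Tz_m}\ge c/2$. Consequently, $k\alpha'\ge c_1$, where $c_1>0$ depends only on $p$, $q$ and $c$. We arrive at $\alpha\le2\alpha'/c_1$, which is~\eqref{E:lower}.
\end{proof}

The principal result of this section follows from Lemma~\ref{L:modular} by a splitting argument, modelled on the estimate of the $K$-functional in real interpolation (cf.~\cite[Chapter~5]{BS:88}). It is essential that the constant depends on neither $u$ nor $\tau$.

\begin{theorem}\label{T:transport}
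For every $T\in\LL(X)$, there is a constant $C_T$ with the following property. Assume that $\{x_m\}\subseteq B_X$ has the profile $\mu$, that $\{w_m\}\subseteq X$ has the profile $\nu$, and that $\nrm{w_m-Tx_m}\to0$. Then
\begin{equation}\label{E:transport}
  \int_\Omega\min\Big\{1,\frac{N(u)}{\tau}\Big\}\dd\nu(N)
  \le C_T\int_\Omega\min\Big\{1,\frac{N(u)}{\tau}\Big\}\dd\mu(N)
  \quad\text{for every $u\in(0,1]$ and $\tau>0$.}
\end{equation}
\end{theorem}

\begin{proof}
Fix $u$ and $\tau$. For $x\in X$, set
\begin{equation*}
  F(x)=\int_\Omega\min\Big\{1,\frac{N(u)}{\tau}\Big\}\dd\mu_x(N)
  =\sum_{j=1}^\infty\min\Big\{M(|x(j)|),\frac{M(u|x(j)|)}{\tau}\Big\}.
\end{equation*}
The integrand is continuous on $\Omega$, so the two integrals in~\eqref{E:transport} are the limits of $F(w_m)$ and $F(x_m)$.
For $g,h\in X$ and $j\in\N$, the number $|g(j)+h(j)|$ is at most $2|g(j)|$ or at most $2|h(j)|$. Therefore, by~\eqref{E:dilation},
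\begin{equation}\label{E:F-sum}
  F(g+h)\le2^q\Big(\frac{\varrho(ug)}{\tau}+\varrho(h)\Big).
\end{equation}
Sorting the coordinates of $x_m$ according to which term in the minimum is smaller, we obtain disjointly supported vectors $g_m,h_m$ such that
\begin{equation*}
  x_m=g_m+h_m\quad\text{and}\quad F(x_m)=\frac{\varrho(ug_m)}{\tau}+\varrho(h_m).
\end{equation*}
The sequences $\{ug_m\}$ and $\{h_m\}$ are weakly null and lie in $B_X$.
We apply~\eqref{E:F-sum} with $g=Tg_m$ and $h=Th_m+(w_m-Tx_m)$. Using the uniform continuity of $\varrho$ and then~\eqref{E:upper}, we obtain
\begin{equation*}
  \lim_{m\to\infty}F(w_m)
  \le2^q\Big(\limsup_{m\to\infty}\frac{\varrho(T(ug_m))}{\tau}+\limsup_{m\to\infty}\varrho(Th_m)\Big)
  \le2^{q+1}C\lim_{m\to\infty}F(x_m).\qedhere
\end{equation*}
\end{proof}

\section{An Orlicz function with peaks and dips}\label{S:function}

In this section we construct the function $M$ and determine the corresponding set $\Omega$. For the rest of the construction, we fix $1<p<r<q<\infty$. We choose $a$, $b$ and $\beta>0$ such that
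\begin{equation}\label{E:parameters}
  p<a<r<b-\beta<b+\beta<q,
\end{equation}
and we set $\kappa=(a-1)/2$.

Let $\Delta=\{0,1\}^{\N}$ be the Cantor set with its uniform product probability measure. The measure of $A\subseteq\Delta$ is denoted by $|A|$. A \emph{cylinder of length $d$} is a set obtained by prescribing the first $d$ coordinates.
Let $A_0,A_1,\dots$ be a list of the clopen subsets of $\Delta$, including $\emptyset$ and $\Delta$, in which each of them occurs infinitely often.
Let $Q_0,Q_1,\dots$ be a list in which every cylinder occurs exactly once. Then $|Q_i|\to0$.

For $t\in\Delta$, we let $\varphi_t\colon[0,\infty)\to\mathbb R$ be the continuous function that is affine between consecutive nodes $0=v_0<v_1<\cdots$ and has the values
\begin{equation}\label{E:nodes}
  \varphi_t(v_j)=
  \begin{cases}
    3j&\text{if $j=4i+1$ and $t\in A_i$ (a \emph{peak}),}\\
    \kappa\log|Q_i|&\text{if $j=4i+3$ and $t\in Q_i$ (a \emph{dip}),}\\
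    j&\text{otherwise.}
  \end{cases}
\end{equation}
The nodes do not depend on $t$. We choose them so far apart that
\begin{equation}\label{E:slopes}
  v_j\ge j^2\quad\text{and}\quad|\varphi_t'|\le\frac{\beta}{j+1}\ \text{ on $(v_j,v_{j+1})$}
  \quad\text{for every $j\ge0$ and $t\in\Delta$.}
\end{equation}
We now define $G_t(0)=H(0)=0$ and
\begin{equation*}
  G_t(u)=
  \begin{cases}
    u^be^{\varphi_t(\log(1/u))}&\text{if $0<u\le1$,}\\
    u^a&\text{if $u>1$,}
  \end{cases}
  \qquad
  H(u)=
  \begin{cases}
    u^b&\text{if $0<u\le1$,}\\
    u^p&\text{if $u>1$.}
  \end{cases}
\end{equation*}
By~\eqref{E:parameters} and~\eqref{E:slopes}, these functions belong to $\OO(p,q)$. Furthermore,
\begin{equation}\label{E:G-properties}
  \frac{G_t(u)}{u^a}\ \text{is nondecreasing}
  \quad\text{and}\quad
  G_t(u)\le\min\{u^a,u^{b-\beta}\}\quad\text{for $u>0$.}
\end{equation}
For each $n\ge2$, there is $d_n\in\N$ such that the restriction of $G_t$ to $[2^{-n},\infty)$ depends only on the first $d_n$ coordinates of $t$. In particular, the map $(t,s)\mapsto G_t^{[s]}$ is continuous from $\Delta\times(0,\infty)$ to $C[0,1]$.

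Because of the dips, no single function $G_t$ dominates $H$. The next lemma shows that the family as a whole does so, with a gain near zero and near infinity.

\begin{lemma}\label{L:averaging}
There is a bounded continuous function $\theta\colon(0,\infty)\to(0,\infty)$ satisfying $\theta(\eta)=8^q\eta^{p-a}$ for $\eta\ge1$ and $\lim_{\eta\to0_+}\theta(\eta)=0$, and such that
\begin{equation}\label{E:averaging}
  H(\eta)\le\theta(\eta)\int_\Delta G_t(\xi(t))\dd t
\end{equation}
whenever $\eta>0$ and $\xi\colon\Delta\to[0,\infty)$ is a bounded measurable function with $\int_\Delta\xi\ge\eta/2$.
\end{lemma}

\begin{proof}
Set $y=\eta/8$, so that $\int_\Delta\xi\ge4y$. By~\eqref{E:G-properties},
\begin{equation}\label{E:above-y}
  G_t(\xi(t))\ge G_t(y)\Big(\frac{\xi(t)}{y}\Big)^a\ge G_t(y)\frac{\xi(t)}{y}
  \quad\text{whenever $\xi(t)\ge y$.}
\end{equation}
If $\eta\ge1$, then $G_t(y)\ge8^{-q}\eta^a$ by~\eqref{E:dilation}. The integral of $\xi$ over $\{\xi\ge y\}$ is at least $3y$. Hence $\int_\Delta G_t(\xi(t))\dd t\ge8^{-q}\eta^a$, and~\eqref{E:averaging} follows.

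Assume that $\eta<1$. Let $i\ge0$ be such that $v_{4i}\le\log(1/y)<v_{4i+4}$. By~\eqref{E:nodes}, we have $G_t(y)\ge e^{4i}y^b$ for $t\notin Q_i$, and $G_t(y)\ge|Q_i|^\kappa y^b$ for $t\in Q_i$. Set
\begin{equation*}
  B_1=\{t\notin Q_i:\xi(t)\ge y\}\quad\text{and}\quad B_2=\{t\in Q_i:\xi(t)\ge y/|Q_i|\}.
\end{equation*}
The integral of $\xi$ over the complement of $B_1\cup B_2$ is at most $2y$, whence $\int_{B_1\cup B_2}\xi\ge2y$.
On $B_1$, we have $G_t(\xi(t))\ge e^{4i}y^{b-1}\xi(t)$ by~\eqref{E:above-y}. On $B_2$, the first inequality in~\eqref{E:above-y} yields
\begin{equation*}
  G_t(\xi(t))\ge|Q_i|^\kappa y^b\,|Q_i|^{1-a}\frac{\xi(t)}{y}=|Q_i|^{-\kappa}y^{b-1}\xi(t).
\end{equation*}
Since $H(\eta)=8^by^b$, we conclude that
\begin{equation*}
  H(\eta)\le8^b\max\{e^{-4i},|Q_i|^\kappa\}\int_\Delta G_t(\xi(t))\dd t.
\end{equation*}
The factor in front of the integral is at most $8^b<8^q$, and it tends to zero as $\eta\to0_+$, because then $i\to\infty$. It therefore has a continuous majorant on $(0,1]$ that tends to zero at zero and equals $8^q$ at $\eta=1$.
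\end{proof}

We turn to the definition of $M$. A \emph{label} is a pair $w=(n,Q)$, where $n\ge2$ and $Q$ is either a cylinder of length $d_n$ or the symbol $*$. We use the convention $|{*}|=1$. Set
\begin{equation*}
  I_n=[2^{-n},2^{n+d_n}].
\end{equation*}
For $w=(n,Q)$, we let $G_w$ be the restriction to $I_n$ of $H$ if $Q=*$, and of any $G_t$ with $t\in Q$ otherwise.
We arrange the labels in a sequence $w_1,w_2,\dots$ along which $n$ is nondecreasing.

Put $\sigma_0=1$, $M(0)=0$, and $M(u)=u^p$ for $u\ge1$.
Suppose that $M$ has been defined on $[\sigma_{l-1},\infty)$ and that $M(u)\ge u^a$ on $[\sigma_{l-1},1]$. Let $w=w_l=(n,Q)$. For a number $\lambda_w>0$ with $2^{n+d_n}\lambda_w\le2^{-l}\sigma_{l-1}$, we set $\sigma_l=2^{-n}\lambda_w$ and extend $M$ continuously to $[\sigma_l,\infty)$ by requiring that
\begin{alignat}{2}
  M(u)&=M(\sigma_{l-1})(u/\sigma_{l-1})^p&\quad&\text{for $u\in[2^{n+d_n}\lambda_w,\sigma_{l-1}]$,}\label{E:junction}\\
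  M(\lambda_w\xi)&=M(\lambda_w)G_w(\xi)&&\text{for $\xi\in I_n$.}\label{E:window}
\end{alignat}
Then $M(\lambda_w)=c\lambda_w^p$, where $c>0$ does not depend on $\lambda_w$. Since $p<a$, the inequality $M(u)\ge u^a$ holds on $[\sigma_l,1]$ for all sufficiently small $\lambda_w$. Among these values, we choose $\lambda_w$ so that
\begin{equation}\label{E:integer}
  1/M(\lambda_w)\ \text{is an integer multiple of $2^{n+d_n}$.}
\end{equation}
This procedure defines a function $M\in\OO(p,q)$ such that
\begin{equation}\label{E:M-large}
  M(u)\ge u^a\quad\text{for $u\in[0,1]$.}
\end{equation}

From now on, $X$, $\varrho$ and $\Omega$ refer to this function. By~\eqref{E:window}, the functions $H^{[s]}$ and $G_t^{[s]}$ are limits of $M^{[\lambda_ws]}$ along suitable sequences of labels, and so they belong to $\Omega$. We set
\begin{equation*}
  \Omega_+=\Big\{N\in\Omega:\inf_{u\in(0,1]}\frac{N(u)}{u^a}>0\Big\},\qquad
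  \Omega_0=\{H^{[s]}:s>0\},\qquad
  \Omega_A=\{G_t^{[s]}:t\in A,\ s>0\},
\end{equation*}
where $A\subseteq\Delta$ is clopen. Each of these sets is a countable union of compact sets. In particular, $\Omega_\Delta$ is the increasing union of the compact sets
\begin{equation*}
  \Gamma_R=\{G_t^{[s]}:t\in\Delta,\ 1/R\le s\le R\},\quad R>1.
\end{equation*}
For $u\in[0,1]$, the definition of $H$ and~\eqref{E:dilation} give
\begin{alignat}{2}
  u^b&\le H^{[s]}(u)\le\max\{1,s^{b-p}\}\,u^b&\quad&\text{for $s>0$,}\label{E:H-dilations}\\
  R^{-q}G_t(u)&\le G_t^{[s]}(u)\le R^qG_t(u)&&\text{for $t\in\Delta$ and $1/R\le s\le R$.}\label{E:G-dilations}
\end{alignat}

\begin{lemma}\label{L:classification}
We have $\Omega=\Omega_+\cup\Omega_0\cup\Omega_\Delta$.
\end{lemma}

\begin{proof}
Let $N=\lim_mM^{[s_m]}$. We pass to subsequences freely.
By~\eqref{E:M-large} and the fact that $M(u)=u^p$ for $u\ge1$, we have $M^{[s]}(u)\ge\min\{1,s^a\}u^a$ for all $s>0$ and $u\in[0,1]$. Hence $N\in\Omega_+$ unless $s_m\to0$.

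Assume that $s_m\to0$. Then $s_m\in(\sigma_l,\sigma_{l-1}]$ for some $l=l(m)\to\infty$. Write $w_l=(n,Q)$, where $n=n(m)\to\infty$, and set $\xi_m=s_m/\lambda_{w_l}$. It suffices to consider four cases.

If $\xi_m\to\infty$, we use that $M$ is pieced together from multiples of $u^p$ and $u^a$ on $[\lambda_{w_l},\sigma_{l-1}]$. Thus $M^{[s_m]}(u)\ge u^a$ for $u\in[1/\xi_m,1]$, and so $N\in\Omega_+$.

If $\xi_m\to s\in(0,\infty)$, then~\eqref{E:window} and the compactness of $\Delta$ show that $N=H^{[s]}$ or $N=G_t^{[s]}$ for some $t\in\Delta$.

Next, let $\xi_m\to0$ and $2^n\xi_m\to\infty$. For fixed $u\in(0,1]$ and all large $m$, both $\xi_m$ and $u\xi_m$ lie in $[2^{-n},1]$. By~\eqref{E:window}, the quotient $M^{[s_m]}(u)/u^b$ equals either $1$ or
\begin{equation*}
  \exp\Big(\varphi_{t_m}\big(\log\tfrac1{\xi_m}+\log\tfrac1u\big)-\varphi_{t_m}\big(\log\tfrac1{\xi_m}\big)\Big)
\end{equation*}
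for some $t_m\in\Delta$. It tends to $1$ by~\eqref{E:slopes}. Hence $N(u)=u^b$, that is, $N=H^{[1]}\in\Omega_0$.

Finally, assume that $2^n\xi_m\le R$ for some $R$ and all $m$. Then $\sigma_l<s_m\le R\sigma_l$. Using~\eqref{E:dilation}, and~\eqref{E:junction} with $l+1$ in place of $l$, we obtain
\begin{equation*}
  M^{[s_m]}(u)\ge\frac{M(\sigma_lu)}{R^qM(\sigma_l)}=R^{-q}u^p\ge R^{-q}u^a\quad\text{for $u\in[2^{-l},1]$.}
\end{equation*}
Therefore, $N\in\Omega_+$.
\end{proof}

We can now combine the peaks with Theorem~\ref{T:transport}.

\begin{theorem}\label{T:invariance}
Let $A\subseteq\Delta$ be clopen. Then the sets $\Omega_+$, $\Omega_0$, $\Omega_A$ and $\Omega_{\Delta\setminus A}$ form a partition of $\Omega$. Furthermore, if $T$, $\mu$ and $\nu$ are as in Theorem~\ref{T:transport}, then
\begin{equation}\label{E:invariance}
  \nu(\Omega_+\cup\Omega_A)\le C_T\,\mu(\Omega_+\cup\Omega_A).
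\end{equation}
\end{theorem}

\begin{proof}
Let $j$ tend to infinity through the numbers $4i+1$ for which $A_i=A$. Set $u_j=e^{-v_j}$ and $\tau_j=e^{2j}u_j^b$. By~\eqref{E:nodes}, the quotient $G_t(u_j)/\tau_j$ equals $e^j$ if $t\in A$, and $e^{-j}$ if $t\notin A$. Moreover, $u_j^b/\tau_j\to0$, whereas $u_j^a/\tau_j=e^{(b-a)v_j-2j}\to\infty$ by~\eqref{E:slopes}. In view of~\eqref{E:H-dilations} and~\eqref{E:G-dilations}, it follows that
\begin{equation}\label{E:test}
  \lim_j\min\Big\{1,\frac{N(u_j)}{\tau_j}\Big\}=
  \begin{cases}
    1&\text{if $N\in\Omega_+\cup\Omega_A$,}\\
    0&\text{if $N\in\Omega_0\cup\Omega_{\Delta\setminus A}$.}
  \end{cases}
\end{equation}
In particular, $\Omega_+\cup\Omega_A$ and $\Omega_0\cup\Omega_{\Delta\setminus A}$ are disjoint. Using this also for $\emptyset$ and $\Delta$ in place of $A$, we see that the four sets are pairwise disjoint. They cover $\Omega$ by Lemma~\ref{L:classification}. Inequality~\eqref{E:invariance} follows from~\eqref{E:transport}, \eqref{E:test} and the dominated convergence theorem.
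\end{proof}

\section{A semi-Fredholm perturbation that is not strictly singular}\label{S:perturbation}

In this section we define the operator $K$, prove the main theorem, and derive its consequences. We keep the notation of Section~\ref{S:function}.

For every label $w=(n,Q)$ and $k\in\{1,\dots,n\}$, we choose a set $E_{n,Q,k}\subseteq\N$ with $2^{-k}|Q|/M(\lambda_w)$ elements, in such a way that all these sets are pairwise disjoint. This is possible by~\eqref{E:integer}. Set $e_{n,Q,k}=\lambda_w\chi_{E_{n,Q,k}}$. By~\eqref{E:window},
\begin{equation}\label{E:atom}
  \varrho(\xi e_{n,Q,k})=2^{-k}|Q|\,G_w(|\xi|)\quad\text{whenever $|\xi|\in I_n$.}
\end{equation}
In what follows, a sum over $Q$ extends over the cylinders of length $d_n$ and does not include the symbol~$*$.
For $x\in X$, let $\xi_{n,Q,k}(x)$ be the mean value of $x/\lambda_w$ over $E_{n,Q,k}$. The averaging projection
\begin{equation*}
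  Px=\sum_{n,k}\sum_Q\xi_{n,Q,k}(x)\,e_{n,Q,k}
\end{equation*}
satisfies $\nrm P\le1$, by Jensen's inequality for $\widetilde M$. We define
\begin{equation*}
  Kx=\sum_{n,k}\eta_{n,k}(x)\,e_{n,*,k},
  \quad\text{where}\quad
  \eta_{n,k}(x)=\sum_Q|Q|\,\xi_{n,Q,k}(x).
\end{equation*}
The map $K$ is linear and positive, and $K^2=0$.

\begin{lemma}\label{L:K-bounded}
The operator $K$ is bounded on $X$. It is bounded below on a subspace isomorphic to $\ell_r$.
\end{lemma}

\begin{proof}
Let $x\in B_X$. We omit $x$ from the notation for the coefficients. We have $\varrho(Px)\le1$ and $\varrho(e_{n,Q,k})\ge2^{-n-d_n}$. Hence, by~\eqref{E:dilation},
\begin{equation}\label{E:coefficients}
  |\xi_{n,Q,k}|\le2^{n+d_n}\quad\text{and}\quad|\eta_{n,k}|\le2^{n+d_n}
\end{equation}
for all $n$, $k$ and all cylinders $Q$ of length $d_n$.
We call the pair $(n,k)$ \emph{large} for $x$ if $|\eta_{n,k}|\ge2^{-n/2}$. If it is not large, then
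\begin{equation}\label{E:not-large}
  \varrho(\eta_{n,k}e_{n,*,k})\le|\eta_{n,k}|\,\varrho(e_{n,*,k})\le2^{-k-n/2}.
\end{equation}
Let $(n,k)$ be large. For $t\in Q$, put $\xi(t)=|\xi_{n,Q,k}|$ if this number is at least $2^{-n}$, and $\xi(t)=0$ otherwise. Since $n\ge2$, we have $\int_\Delta\xi\ge|\eta_{n,k}|-2^{-n}\ge|\eta_{n,k}|/2$. By Lemma~\ref{L:averaging}, \eqref{E:atom} and~\eqref{E:coefficients},
\begin{equation*}
  \varrho(\eta_{n,k}e_{n,*,k})=2^{-k}H(|\eta_{n,k}|)\le\theta(|\eta_{n,k}|)\sum_Q\varrho(\xi_{n,Q,k}e_{n,Q,k}).
\end{equation*}
Consequently, the measure
\begin{equation*}
  \pi_x=\sum_{(n,k)\text{ large}}2^{-k}H(|\eta_{n,k}|)\,\delta_{|\eta_{n,k}|}
\end{equation*}
on $(0,\infty)$ satisfies
\begin{equation}\label{E:moment}
  \int_0^\infty\frac{\mathrm d\pi_x(s)}{\theta(s)}\le\varrho(Px)\le1.
\end{equation}
Together with~\eqref{E:not-large}, this gives $\varrho(Kx)\le\sup\theta+\sum_n2^{-n/2}$. Thus $K$ is bounded.

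To prove the second assertion, consider the disjointly supported vectors
\begin{equation*}
  f_n=\sum_{k=1}^n\sum_Q2^{k/r}e_{n,Q,k},\quad n\ge2.
\end{equation*}
Their images $Kf_n=\sum_{k=1}^n2^{k/r}e_{n,*,k}$ are disjointly supported as well.
Let $2^{-n/r}\le\alpha\le1$, and set $y_k=\alpha2^{k/r}$. Then $y_k\in I_n$ and $2^{-k}=\alpha^ry_k^{-r}$ for $k=1,\dots,n$. By~\eqref{E:atom}, \eqref{E:G-properties} and~\eqref{E:parameters},
\begin{equation*}
  \varrho(\alpha f_n)\le\alpha^r\sum_{k=1}^n\min\{y_k^{a-r},y_k^{b-\beta-r}\}\le C\alpha^r,
\end{equation*}
where $C$ depends on neither $n$ nor $\alpha$. There is also $k\in\{1,\dots,n\}$ with $1\le y_k\le2^{1/r}$, whence $\varrho(\alpha Kf_n)\ge2^{-k}\ge\alpha^r/2$. Taking smaller coefficients into account, we obtain
\begin{equation*}
  \varrho(\alpha f_n)\le C(|\alpha|^r+2^{-n})
  \quad\text{and}\quad
  |\alpha|^r\le2\varrho(\alpha Kf_n)+2^{-n}
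  \quad\text{whenever $|\alpha|\le1$.}
\end{equation*}
Therefore, if $f=\sum_{n\ge2}\alpha_nf_n$ and $\sum_{n\ge2}|\alpha_n|^r=1$, then $\varrho(f)\le2C$ and $\varrho(Kf)\ge1/4$. By~\eqref{E:modular-norm} and the boundedness of $K$, both $\{f_n\}$ and $\{Kf_n\}$ are equivalent to the unit vector basis of $\ell_r$.
\end{proof}

The next lemma describes the action of $K$ on profiles.

\begin{lemma}\label{L:K-profiles}
Assume that $\{x_m\}\subseteq B_X$ has the profile $\mu$ and that $\{Kx_m\}$ has the profile $\nu$.
\begin{enumerate}
\item\label{I:range} The measure $\nu$ is concentrated on $\Omega_0$, and
\begin{equation}\label{E:little-o}
  \lim_{u\to0_+}\int_\Omega\frac{N(u)}{u^a}\dd\nu(N)=0.
\end{equation}
\item\label{I:source} If $\nu\ne0$, then $\mu(\Omega_+\cup\Omega_\Delta)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\theta$ is bounded, continuous, and tends to zero at zero and at infinity. Hence, by~\eqref{E:moment}, the measures $\pi_{x_m}$ are bounded and tight on $(0,\infty)$. We may assume that they converge, when tested against bounded continuous functions, to a measure $\pi$ on $(0,\infty)$. It satisfies $\int\theta^{-1}\dd\pi\le1$.

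Since $\{x_m\}$ is weakly null, each of the coefficients $\xi_{n,Q,k}(x_m)$ and $\eta_{n,k}(x_m)$ tends to zero as $m\to\infty$. This has two consequences. First, by~\eqref{E:not-large} and dominated convergence, the total contribution to $\mu_{Kx_m}$ of the pairs that are not large tends to zero. Second, given $n_0$, all pairs that are large for $x_m$ satisfy $n>n_0$ once $m$ is large enough.
For a large pair and $s=|\eta_{n,k}(x_m)|$, the functions $M^{[\lambda_{(n,*)}s]}$ and $H^{[s]}$ agree on $[2^{-n/2},1]$ by~\eqref{E:window}, and so their distance in $C[0,1]$ is at most $2^{-n/2}$. It follows that
\begin{equation}\label{E:pushforward}
  \int_\Omega\psi\dd\nu=\int_0^\infty\psi(H^{[s]})\dd\pi(s)\quad\text{for every $\psi\in C(\Omega)$.}
\end{equation}
In particular, $\nu$ is concentrated on $\Omega_0$. Since $H(y)\le y^a$ for all $y\ge0$, we have
\begin{equation*}
  \frac{H^{[s]}(u)}{u^a}\le\max\{1,s^{a-p}\}\quad\text{for $u\in(0,1]$ and $s>0$.}
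\end{equation*}
The right-hand side is bounded by a multiple of $1/\theta(s)$, and so it is $\pi$-integrable. For fixed $s$, the left-hand side tends to zero as $u\to0_+$, by~\eqref{E:H-dilations}. Thus~\eqref{E:little-o} follows from~\eqref{E:pushforward} and the dominated convergence theorem. This proves~\ref{I:range}.

Assume that $\nu\ne0$. By~\eqref{E:pushforward}, there is $R>1$ such that $\pi((1/R,R))>0$. Let $J_m$ be the set of pairs $(n,k)$ with $1/R<|\eta_{n,k}(x_m)|<R$. Since $\pi_{x_m}((1/R,R))\le H(R)\sum_{J_m}2^{-k}$, there is $c>0$ such that
\begin{equation}\label{E:J}
  \sum_{(n,k)\in J_m}2^{-k}\ge c\quad\text{for all large $m$.}
\end{equation}
Fix $L\ge2R$ such that $L^{1-a}\le c/(4R)$. Let $x_m'$ be the sum of those terms $\xi_{n,Q,k}(x_m)e_{n,Q,k}$ of $Px_m$ for which $1/L\le|\xi_{n,Q,k}(x_m)|\le L$. If $m$ is large, then $2^n>L$ in all these terms. Writing $\xi=|\xi_{n,Q,k}(x_m)|$, we infer from~\eqref{E:atom}, \eqref{E:coefficients} and~\eqref{E:dilation} that
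\begin{equation*}
  2^{-k}|Q|\,\xi\le
  \begin{cases}
    L^q\varrho(\xi e_{n,Q,k})&\text{if $1/L\le\xi\le L$,}\\
    L^{1-a}\varrho(\xi e_{n,Q,k})&\text{if $\xi>L$.}
  \end{cases}
\end{equation*}
For $(n,k)\in J_m$, the sum of $|Q|\xi$ over the cylinders with $\xi\ge1/L$ is at least $1/R-1/L\ge1/(2R)$. We multiply this inequality by $2^{-k}$, sum over $J_m$, and use~\eqref{E:J}. This yields
\begin{equation*}
  \frac{c}{2R}\le L^q\varrho(x_m')+L^{1-a}\varrho(Px_m)\le L^q\varrho(x_m')+\frac{c}{4R}.
\end{equation*}
Hence $\liminf_m\varrho(x_m')>0$. We may assume that $\{x_m'\}$ and $\{Px_m\}$ have profiles, say $\mu'$ and $\mu''$. Then $0\ne\mu'\le\mu''$.
By~\eqref{E:window}, the atom of $\mu_{x_m'}$ that comes from a term with index $n$ lies within distance $L2^{-n}$ of the compact set $\Gamma_L$. The least $n$ occurring in $x_m'$ tends to infinity, and so $\mu'$ is concentrated on $\Gamma_L$.
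Thus $\mu''(\Omega_\Delta)>0$. Assertion~\ref{I:source} now follows from~\eqref{E:invariance} with $T=P$ and $A=\Delta$.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{T:main}
Let $1<p<r<q<\infty$. There are a function $M\in\OO(p,q)$ and a positive operator $K$ on the reflexive Orlicz sequence space $X=\ell_M$ such that $K^2=0$ and
\begin{enumerate}
\item\label{I:not-singular} $K$ is bounded below on a subspace isomorphic to $\ell_r$,
\item\label{I:perturbation} $T+K\in\Phi_+(X)$ for every $T\in\Phi_+(X)$.
\end{enumerate}
In particular, $P\Phi_+(X)\ne\Ss(X)$.
\end{theorem}

\begin{proof}
Let $M$ and $K$ be as above. Assertion~\ref{I:not-singular} is contained in Lemma~\ref{L:K-bounded}.

Suppose that $T\in\Phi_+(X)$ and that $S=T+K$ is not upper semi-Fredholm. Then, for each $m\in\N$, there is a unit vector $x_m$ whose first $m$ coordinates vanish and for which $\nrm{Sx_m}<1/m$. The sequence $\{x_m\}$ is weakly null. We may assume that $\{x_m\}$ has a profile $\mu$ and that $\{Kx_m\}$ has a profile $\nu$.

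We first locate the measure $\mu$. Let $u\in(0,1]$. We apply~\eqref{E:lower} to the sequence $\{ux_m\}$. Since $\nrm{Tx_m+Kx_m}\to0$, we obtain from~\eqref{E:representation} that
\begin{equation}\label{E:mu-nu}
  \int_\Omega N(u)\dd\mu(N)\le C\int_\Omega N(u)\dd\nu(N),
\end{equation}
where $C$ is the constant that Lemma~\ref{L:modular} assigns to $T$. We divide by $u^a$ and let $u\to0_+$. By~\eqref{E:little-o} and Fatou's lemma,
\begin{equation}\label{E:no-plus}
  \mu(\Omega_+)=0.
\end{equation}
The vectors $x_m$ are normalized, so $\mu\ne0$. Hence $\nu\ne0$, by~\eqref{E:mu-nu} with $u=1$. It follows from Lemma~\ref{L:K-profiles}\ref{I:source} and~\eqref{E:no-plus} that $\mu(\Omega_\Delta)>0$.

Next, we select a part of $\mu$ that is small at a dip. Let $\varepsilon>0$. Choose $R>1$, and then $d\in\N$, such that
\begin{equation*}
  \mu(\Omega_\Delta\setminus\Gamma_R)\le\varepsilon\mu(\Omega_\Delta)
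  \quad\text{and}\quad
  R^q2^{-\kappa d}\le\varepsilon.
\end{equation*}
By Theorem~\ref{T:invariance}, the sets $\Omega_Q$, where $Q$ runs through the cylinders of length $d$, form a partition of $\Omega_\Delta$. By the pigeonhole principle, one of these cylinders satisfies
\begin{equation*}
  \gamma:=\mu(\Omega_Q)>0\quad\text{and}\quad\mu(\Omega_Q\setminus\Gamma_R)\le\varepsilon\gamma.
\end{equation*}
Let $i$ be the index for which $Q=Q_i$, and set $u=e^{-v_{4i+3}}$.
Every $N\in\Omega_Q\cap\Gamma_R$ has the form $G_t^{[s]}$ with $1/R\le s\le R$. Here $t\in Q$, because $\Omega_Q$ and $\Omega_{\Delta\setminus Q}$ are disjoint. By~\eqref{E:G-dilations} and~\eqref{E:nodes}, we have $N(u)\le R^q|Q|^\kappa u^b\le\varepsilon u^b$. Consequently,
\begin{equation}\label{E:dip}
  \int_{\Omega_Q}\min\Big\{1,\frac{N(u)}{u^b}\Big\}\dd\mu(N)\le2\varepsilon\gamma.
\end{equation}

By Lemma~\ref{L:splitting}, we may assume that $x_m=y_m+z_m$, where $\{y_m\}$ and $\{z_m\}$ lie in $B_X$ and have the profiles $\mu|_{\Omega_Q}$ and $\mu|_{\Omega\setminus\Omega_Q}$. We may also assume that $\{Sy_m\}$ and $\{Ky_m\}$ have profiles, which we denote by $\nu_1$ and $\nu_2$.

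We claim that both $\nu_1$ and $\nu_2$ are concentrated on $\Omega_0$. For $\nu_2$, this is Lemma~\ref{L:K-profiles}\ref{I:range}.
As for $\nu_1$, the profile of $\{y_m\}$ vanishes on $\Omega_+\cup\Omega_{\Delta\setminus Q}$. Theorem~\ref{T:invariance}, applied to $S$ and $A=\Delta\setminus Q$, shows that
\begin{equation*}
  \nu_1(\Omega_+\cup\Omega_{\Delta\setminus Q})=0.
\end{equation*}
On the other hand, $\nrm{Sy_m-(-S)z_m}=\nrm{Sx_m}\to0$, and the profile of $\{z_m\}$ vanishes on $\Omega_+\cup\Omega_Q$ by~\eqref{E:no-plus}. Theorem~\ref{T:invariance}, applied this time to $-S$, the sequence $\{z_m\}$ and $A=Q$, shows that $\nu_1(\Omega_Q)=0$. The claim follows.

By~\eqref{E:H-dilations}, we have $\min\{1,N(u)/u^b\}=1$ for $N\in\Omega_0$. Hence Theorem~\ref{T:transport} with $\tau=u^b$, combined with~\eqref{E:dip}, gives
\begin{equation*}
  \lim_{m\to\infty}\varrho(Sy_m)=\nu_1(\Omega)\le2C_S\varepsilon\gamma
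  \quad\text{and}\quad
  \lim_{m\to\infty}\varrho(Ky_m)=\nu_2(\Omega)\le2C_K\varepsilon\gamma.
\end{equation*}
Finally, we use~\eqref{E:lower}, the identity $T=S-K$, and~\eqref{E:modular-sum} to obtain
\begin{equation*}
  \gamma=\lim_{m\to\infty}\varrho(y_m)\le C\limsup_{m\to\infty}\varrho(Ty_m)\le2^{q+1}C(C_S+C_K)\,\varepsilon\gamma.
\end{equation*}
Since $\gamma>0$ and the constants do not depend on $\varepsilon$, this is a contradiction for small $\varepsilon$. Therefore, \ref{I:perturbation} holds.
\end{proof}

We now return to the questions from the introduction. We shall use the following result of \citet[Theorems~3.4(1) and~4.4(1)]{GS:23}. If a Banach space $Y$ is isomorphic to $Y\times Y$, then every operator in $P\Phi_+(Y)$ is $\Phi$-singular, and every operator in $P\Phi_-(Y)$ is $\Phi$-cosingular.

\begin{corollary}\label{C:questions}
Let $X$ and $K$ be as in Theorem~\ref{T:main}. Then $X$ and $X^*$ are isomorphic to their squares, and
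\begin{enumerate}
\item $K$ belongs to $P\Phi_+(X)$ and is $\Phi$-singular, but it is not strictly singular,
\item $K^*$ belongs to $P\Phi_-(X^*)$ and is $\Phi$-cosingular, but it is not strictly cosingular.
\end{enumerate}
In particular, each of the questions \ref{Q:square+}--\ref{Q:cosing} has a negative answer for operators on a reflexive Orlicz sequence space.
\end{corollary}

\begin{proof}
Separating the even and the odd coordinates, we see that $X$ is isomorphic to $X\times X$. The same then holds for $X^*$, which is again an Orlicz sequence space, see~\cite[Section~4.b]{LT:77}. The first assertion follows from Theorem~\ref{T:main} and the quoted result.

Since $X$ is reflexive, the elements of $\Phi_-(X^*)$ are exactly the adjoints of the elements of $\Phi_+(X)$. Hence $K^*\in P\Phi_-(X^*)$, and so $K^*$ is $\Phi$-cosingular. Let $Z$ be a closed infinite-dimensional subspace on which $K$ is bounded below. The adjoint of $K|_Z$ is surjective, and it is the composition of $K^*$ with the quotient map from $X^*$ onto $Z^*$. Thus $K^*$ is not strictly cosingular.
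\end{proof}

The freedom in the choice of $p$ and $q$ allows us to place the example inside a Lebesgue space. By a theorem of \citet{BD:69}, if $1\le s<p<q<2$ and $M\in\OO(p,q)$, then $\ell_M$ is isomorphic to a subspace of $L^s(0,1)$. The next corollary should be compared with the theorem of \citet{Wei:77}, by which $P\Phi_+(L^s)=\Ss(L^s)$ for every $s\in[1,\infty)$.

\begin{corollary}\label{C:Lebesgue}
Let $1\le s<\infty$. Then $P\Phi_+(Y)=\Ss(Y)$ for every closed subspace $Y$ of $L^s(0,1)$ if and only if $s\ge2$.
\end{corollary}

\begin{proof}
If $s<2$, we apply Theorem~\ref{T:main} with $s<p<r<q<2$ and use the embedding just quoted. If $s\ge2$, then $L^s(0,1)$ is subprojective, see~\cite{KP:62,Whi:64}, and so are its closed subspaces. Every subprojective space $Y$ satisfies $P\Phi_+(Y)=\Ss(Y)$, see~\cite{LS:71,GPS:20}.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item Both inclusions in~\eqref{E:inclusions} can be strict for one space with an unconditional basis. Let $q<2$ in Theorem~\ref{T:main}, and set $Y=X\times X^*$. Every closed infinite-dimensional subspace of $X$ contains a copy of some $\ell_s$ with $s\le q<2$, whereas $X^*$ contains copies of $\ell_s$ only for $s>2$, see~\cite[Sections~4.a and~4.b]{LT:77}. Hence all operators from $X$ to $X^*$ and from $X^*$ to $X$ are strictly singular. By~\eqref{E:inclusions}, an operator on $Y$ is therefore upper semi-Fredholm if and only if both of its diagonal entries are. Thus $K\oplus0\in P\Phi_+(Y)\setminus\Ss(Y)$. Since $Y$ is reflexive and isomorphic to $Y^*$, the duality argument above shows that $P\Phi_-(Y)\ne\Sc(Y)$ as well.
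\item The $\Phi$-singular operators do not form an operator ideal, which answers a part of~\cite[Question~1]{GS:23}. Indeed, by~\cite[Theorem~3.4(2)]{GS:23}, if all quotients of $X$ embed into $Y$, then every $\Phi$-singular operator from $X$ to $Y$ is strictly singular. Hence, if $J\colon X\to C[0,1]$ is an isomorphic embedding, then $JK$ is not $\Phi$-singular, although $K$ is.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem[Aiena et~al.(2012)Aiena, Gonz\'alez, and Mart\'{\i}nez-Abej\'on]{AGM:12}
P.~Aiena, M.~Gonz\'alez, and A.~Mart\'{\i}nez-Abej\'on.
Characterizations of strictly singular and strictly cosingular operators by perturbation classes.
\emph{Glasg. Math. J.}, 54:87--96, 2012.

\bibitem[Aiena et~al.(2003)Aiena, Gonz\'alez, and Martin\'on]{AGM:03}
P.~Aiena, M.~Gonz\'alez, and A.~Martin\'on.
On the perturbation classes of continuous semi-Fredholm operators.
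\emph{Glasg. Math. J.}, 45:91--95, 2003.

\bibitem[Bennett and Sharpley(1988)]{BS:88}
C.~Bennett and R.~Sharpley.
\emph{Interpolation of operators}.
Academic Press, Boston, 1988.

\bibitem[Bretagnolle and Dacunha-Castelle(1969)]{BD:69}
J.~Bretagnolle and D.~Dacunha-Castelle.
Application de l'\'etude de certaines formes lin\'eaires al\'eatoires au plongement d'espaces de Banach dans des espaces $L^p$.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 2:437--480, 1969.

\bibitem[Friedman(2002)]{Fri:02}
T.~L. Friedman.
Relating strictly singular operators to the condition $X<Y\bmod(\mathcal S,\mathcal T)$ and resulting perturbations.
\emph{Analysis (Munich)}, 22:347--354, 2002.

\bibitem[Gim\'enez et~al.(2012)Gim\'enez, Gonz\'alez, and Mart\'{\i}nez-Abej\'on]{GGM:12}
J.~Gim\'enez, M.~Gonz\'alez, and A.~Mart\'{\i}nez-Abej\'on.
Perturbation of semi-Fredholm operators on products of Banach spaces.
\emph{J. Operator Theory}, 68:501--514, 2012.

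\bibitem[Gohberg et~al.(1960)Gohberg, Markus, and Feldman]{GMF:60}
I.~C. Gohberg, A.~S. Markus, and I.~A. Feldman.
Normally solvable operators and ideals associated with them.
\emph{Bul. Akad. \v Stiince RSS Moldoven.}, 10(76):51--70, 1960.
English translation: \emph{Amer. Math. Soc. Transl. (2)}, 61:63--84, 1967.

\bibitem[Gonz\'alez(2003)]{Gon:03}
M.~Gonz\'alez.
The perturbation classes problem in Fredholm theory.
\emph{J. Funct. Anal.}, 200:65--70, 2003.

\bibitem[Gonz\'alez et~al.(2011)Gonz\'alez, Mart\'{\i}nez-Abej\'on, and Salas-Brown]{GMS:11}
M.~Gonz\'alez, A.~Mart\'{\i}nez-Abej\'on, and M.~Salas-Brown.
Perturbation classes for semi-Fredholm operators on subprojective and superprojective spaces.
\emph{Ann. Acad. Sci. Fenn. Math.}, 36:481--491, 2011.

\bibitem[Gonz\'alez et~al.(2014)Gonz\'alez, Pello, and Salas-Brown]{GPS:14}
M.~Gonz\'alez, J.~Pello, and M.~Salas-Brown.
Perturbation classes of semi-Fredholm operators in Banach lattices.
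\emph{J. Math. Anal. Appl.}, 420:792--800, 2014.

\bibitem[Gonz\'alez et~al.(2020)Gonz\'alez, Pello, and Salas-Brown]{GPS:20}
M.~Gonz\'alez, J.~Pello, and M.~Salas-Brown.
The perturbation classes problem for subprojective and superprojective Banach spaces.
\emph{J. Math. Anal. Appl.}, 489:124191, 2020.

\bibitem[Gonz\'alez and Salas-Brown(2010)]{GS:10}
M.~Gonz\'alez and M.~Salas-Brown.
Perturbation classes for semi-Fredholm operators in $L_p(\mu)$-spaces.
\emph{J. Math. Anal. Appl.}, 370:11--17, 2010.

\bibitem[Gonz\'alez and Salas-Brown(2023)]{GS:23}
M.~Gonz\'alez and M.~Salas-Brown.
Two classes of operators related to the perturbation classes problem.
arXiv:2302.04506, 2023.

\bibitem[Gowers and Maurey(1993)]{GM:93}
W.~T. Gowers and B.~Maurey.
The unconditional basic sequence problem.
\emph{J. Amer. Math. Soc.}, 6:851--874, 1993.

\bibitem[Kadec and Pe{\l}czy\'nski(1962)]{KP:62}
M.~I. Kadec and A.~Pe{\l}czy\'nski.
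Bases, lacunary sequences and complemented subspaces in the spaces $L_p$.
\emph{Studia Math.}, 21:161--176, 1962.

\bibitem[Kalton(1977)]{Kal:77}
N.~J. Kalton.
Orlicz sequence spaces without local convexity.
\emph{Math. Proc. Cambridge Philos. Soc.}, 81:253--277, 1977.

\bibitem[Kato(1958)]{Kat:58}
T.~Kato.
Perturbation theory for nullity, deficiency and other quantities of linear operators.
\emph{J. Analyse Math.}, 6:261--322, 1958.

\bibitem[Lebow and Schechter(1971)]{LS:71}
A.~Lebow and M.~Schechter.
Semigroups of operators and measures of noncompactness.
\emph{J. Funct. Anal.}, 7:1--26, 1971.

\bibitem[Lindenstrauss and Tzafriri(1971)]{LT:71}
J.~Lindenstrauss and L.~Tzafriri.
On Orlicz sequence spaces.
\emph{Israel J. Math.}, 10:379--390, 1971.

\bibitem[Lindenstrauss and Tzafriri(1977)]{LT:77}
J.~Lindenstrauss and L.~Tzafriri.
\emph{Classical Banach spaces. I. Sequence spaces}.
Springer, Berlin, 1977.

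\bibitem[Pietsch(1980)]{Pie:80}
A.~Pietsch.
\emph{Operator ideals}.
North-Holland, Amsterdam, 1980.

\bibitem[Vladimirski\u{\i}(1967)]{Vla:67}
Ju.~N. Vladimirski\u{\i}.
Strictly cosingular operators.
\emph{Soviet Math. Dokl.}, 8:739--740, 1967.

\bibitem[Weis(1977)]{Wei:77}
L.~Weis.
On perturbations of Fredholm operators in $L_p(\mu)$-spaces.
\emph{Proc. Amer. Math. Soc.}, 67:287--292, 1977.

\bibitem[Whitley(1964)]{Whi:64}
R.~J. Whitley.
Strictly singular operators and their conjugates.
\emph{Trans. Amer. Math. Soc.}, 113:252--261, 1964.

\end{thebibliography}

\end{document}
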